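\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Leeb's theorem on the conditional moments\\
of low-dimensional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a random $d$-vector with a Lebesgue density, mean zero and identity covariance matrix. Leeb [\textit{Ann.\ Statist.}\ \textbf{41} (2013) 464--483] proved, under moment and density conditions, that the conditional mean of $Z$ given $\beta'Z$ is nearly linear and the conditional covariance matrix is nearly constant, for most unit vectors $\beta$ when $d$ is large. We give a short, self-contained proof of the full theorem. The main step approximates the unnormalized conditional moment of order $m\le 2$, in Frobenius norm, by its Hermite expansion of degree $m$. This takes only two independent copies of $Z$, and it reduces the problem to the norms of two explicit matrices. The argument also shows that one of the hypotheses of the theorem is redundant.
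\end{abstract}

\section{Introduction}

\subsection{Informal summary}

Suppose that one linear projection of a high-dimensional random vector is regressed on another. For most choices of the second projection, the regression function is almost linear and the conditional variance is almost constant, even if the vector is not Gaussian. The first fact was found by Hall and Li \cite{HL}. The second, together with a stronger form of the first, is Theorem~2.1 of Leeb \cite{L}. The purpose of this paper is to simplify the proof of that theorem.

The hard part is to bound the operator norm of a $d\times d$ error matrix. Its squared Frobenius norm can be averaged over all directions by using two copies of the random vector, but this norm is typically not small. For that reason, the trace of the fourth power is analyzed in \cite{L}. We show that the Frobenius norm does become small once two explicit terms are subtracted. These terms are polynomials of degree one and two in the direction of projection, and they can be treated by a direct computation.

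The rest of this section describes the statements to be proved and the relation to earlier work. In Section~\ref{main}, we state the theorem and derive it from two propositions. These are proved in full in the Appendix.

\subsection{Overview of results}

Throughout, $Z$ is a random $d$-vector with $\E Z=0$, $\E ZZ'=I_d$ and Lebesgue density $f$ (any Borel version). We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_F$ for the square root of the sum of the squared entries of a scalar, vector or matrix. The uniform distribution on the unit sphere of $\R^d$ is $\upsilon$, and the $N(0,1)$-density is $\phi$. All limits are taken as $d\to\infty$.

Put $z^{\otimes 0}=1$, $z^{\otimes 1}=z$ and $z^{\otimes 2}=zz'$. For a unit vector $\beta$ and $x\in\R$, let
\[
M_m(x|\beta)=\int_{\beta'z=x} z^{\otimes m}f(z)\,dz,\qquad m=0,1,2,
\]
where the integral is with respect to Lebesgue measure on the hyperplane. By Fubini's theorem, $M_0(\cdot|\beta)$ is a density of $\beta'Z$, and
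\[
\E[Z^{\otimes m}\mid\beta'Z=x]=M_m(x|\beta)/M_0(x|\beta)
\]
defines a version of the conditional moment. This is the version used in \cite{L}. We set it to zero if the denominator vanishes or if one of the integrals fails to converge absolutely. These functions are Borel in $(x,\beta)$, because the Gram--Schmidt procedure gives an orthonormal basis of $\beta^\perp$ that is Borel in $\beta$.

The deviations from the Gaussian case are measured by
\begin{align*}
\Delta_1(x|\beta)&=\bigl|\,\|\E[Z\mid\beta'Z=x]\|^2-x^2\bigr|,\\
\Delta_2(x|\beta)&=\bigl\|\E[ZZ'\mid\beta'Z=x]-I_d-(x^2-1)\beta\beta'\bigr\|.
\end{align*}
For $j=1,2$, the theorem makes two assertions. The first is that
\begin{equation}\label{pointwise}
\upsilon\{\beta:\Delta_j(x|\beta)>\varepsilon\}\to0
\qquad\text{for all $x\in\R$ and $\varepsilon>0$.}
\end{equation}
The second is that there are Borel sets $B_d$ of unit vectors such that
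\begin{equation}\label{uniform}
\upsilon(B_d)\to1\quad\text{and}\quad
\sup_{\beta\in B_d}\P\bigl(\Delta_j(\beta'Z|\beta)>\varepsilon\bigr)\to0
\qquad\text{for all $\varepsilon>0$.}
\end{equation}

\subsection{Discussion}

The closest earlier work is \cite{L} and its sequel by Steinberger and Leeb \cite{SL}, which contain the only proofs of the variance statement that we know of. The sequel allows for several conditioning variables and gives explicit bounds, under non-asymptotic forms of the same hypotheses. We do not treat those extensions.

The proof in \cite{L} computes the joint density of four points on a random hyperplane and expands it to fourth order in their Gram matrix. The trace of the fourth power of the error is then split into open and closed chains of inner products, and each resulting moment is compared with its Gaussian counterpart. Three families of terms need not tend to zero and are shown to cancel. In the proof below, only two points lie on the hyperplane and the expansion stops at second order. We use the degree of the Taylor polynomial, but none of its coefficients. Four copies of $Z$ enter only through an exact polynomial identity, in which a single monomial survives. Finally, \eqref{uniform} follows by Fatou's lemma, so that no estimate has to be uniform in $x$.

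Several ingredients are borrowed. Computing a mean square with two independent copies goes back to Hoeffding \cite{H}, and it is applied to projections in \cite{DF} and \cite{HL}. Lemma~\ref{planes} is a formula of Blaschke--Petkantschin type (see \cite{SW}, Chapter~7) and corresponds to the two-point case of Proposition~2.3 in \cite{L}. Expanding in the Gram matrix, and controlling its inverse determinant through a density bound, are also ideas used in \cite{L}. That integration over random hyperplanes damps components of high degree is familiar from Mehler's formula and from the spherical Radon transform; see, for example, Klartag and Regev \cite{KR}. The use of four-cycles to isolate one eigenvalue is modeled on quasi-random graphs \cite{CGW}. No result from these references is assumed in our proof.

\subsection{Some consequences}

The proof uses less than the conditions (t1) and (t2) of \cite{L}, which are recalled below. For the conditional mean, the moment bound \eqref{moment} and (t2) suffice. For the conditional variance, condition (t1)(b) is used only once, and Section~\ref{redundant} shows that the matrix Khintchine inequality can take its place. Hence the applications to dimension reduction and sparse modeling in Section~1.4 of \cite{L} do not depend on (t1)(b).

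\section{Main result and its proof}\label{main}

Fix $k\in\{2,4\}$, let $Z_1,\dots,Z_k$ be independent copies of $Z$, and put
\[
S_k=(Z_i'Z_j/d)_{i,j=1}^k,\qquad D=S_k-I_k.
\]
A \emph{monomial} is a product of entries $D_{ij}$ with $i\le j$. The hypotheses of \cite{L} are as follows.

\medskip\noindent\textbf{Condition (t1).}
(a) The matrix $D$ satisfies
\begin{equation}\label{moment}
\E\bigl[(\sqrt d\,\|D\|)^{2k+1}\bigr]=O(1).
\end{equation}
For a monomial $H$ of degree $h\le 2k$, the quantity $d^{h/2}\E H$ tends to $0$ if some entry occurs in $H$ exactly once, and it tends to $1$ if $H$ is a product of squares of distinct off-diagonal entries.

(b) Let $2\le h<g\le k$ and $G=D_{12}D_{23}\cdots D_{g-1,g}D_{1g}$. Then $d^g\E[GH]\to0$ for every monomial $H$ of degree $h$ that involves each of $Z_1,\dots,Z_g$.

\medskip\noindent\textbf{Condition (t2).}
There is a constant $B$ such that, for all $d$ and all orthogonal $d\times d$ matrices $R$, the last $d-k+1$ coordinates of $RZ$ have a joint density that is at most $\binom{d}{k-1}^{1/2}B^{d-k+1}$.

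\begin{theorem}[Leeb \cite{L}]\label{thm}
For every $d$, let $Z$ be a random $d$-vector with a Lebesgue density, $\E Z=0$ and $\E ZZ'=I_d$.
\begin{itemize}
\item[\rm(i)] Under {\rm(t1)(a)} and {\rm(t2)} with $k=2$, both \eqref{pointwise} and \eqref{uniform} hold for $j=1$.
\item[\rm(ii)] Under {\rm(t1)} and {\rm(t2)} with $k=4$, both \eqref{pointwise} and \eqref{uniform} hold for $j=1$ and $j=2$, with the same sets $B_d$.
\end{itemize}
\end{theorem}

Let $b$ have distribution $\upsilon$ and be independent of $Z$ and its copies. We write $\E_Z$ for expectation over $Z$ alone. The first three Hermite polynomials are $\He_0(y)=1$, $\He_1(y)=y$ and $\He_2(y)=y^2-1$. For fixed $x$, set
\[
q_m(y)=\sum_{j=0}^m\frac{\He_j(x)\He_j(y)}{j!}.
\]
The first step replaces integration over the hyperplane $b'z=x$ by integration against the polynomial weight $\phi(x)q_m(b'z)$.

\begin{proposition}\label{hermite}
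Assume \eqref{moment} and {\rm(t2)}. For each $x\in\R$ and each integer $m$ with $0\le m\le k/2$, the integral $M_m(x|b)$ almost surely converges absolutely when $d$ is large, and
\[
\E\bigl\|M_m(x|b)-\phi(x)\,\E_Z[Z^{\otimes m}q_m(b'Z)]\bigr\|_F^2=O(d^{-1/2}).
\]
\end{proposition}

Because $Z$ is standardized, we have
\begin{equation}\label{explicit}
\begin{gathered}
\E_Z[q_0(b'Z)]=1,\qquad \E_Z[Zq_1(b'Z)]=xb,\\
\E_Z[ZZ'q_2(b'Z)]=I_d+xA_1(b)+\frac{x^2-1}{2}A_2(b),
\end{gathered}
\end{equation}
where $A_j(v)=\E_Z[ZZ'\He_j(v'Z)]$ for $v\in\R^d$. The second step deals with these two matrices.

\begin{proposition}\label{matrices}
Under {\rm(t1)} with $k=4$, we have $\|A_1(b)\|\pto0$ and $\|A_2(b)-2bb'\|\pto0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $x$. In both parts, Proposition~\ref{hermite} and \eqref{explicit} give
\[
M_0(x|b)\pto\phi(x)>0,\qquad \|M_1(x|b)-\phi(x)xb\|\pto0.
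\]
In part (ii), we can also take $m=2$. Since $\|\cdot\|\le\|\cdot\|_F$, Proposition~\ref{matrices} then gives
\[
\bigl\|M_2(x|b)-\phi(x)\bigl(I_d+(x^2-1)bb'\bigr)\bigr\|\pto0.
\]
Dividing by $M_0(x|b)$ proves \eqref{pointwise}.

Now let $\Delta=\Delta_1$ in part (i) and $\Delta=\Delta_1+\Delta_2$ in part (ii), and put
\[
r(\beta)=\E_Z\, e^{-\Delta(\beta'Z|\beta)}=\int e^{-\Delta(x|\beta)}M_0(x|\beta)\,dx\le1 .
\]
For $\beta=b$, the integrand is nonnegative and converges in probability to $\phi(x)$ for each $x$. Fatou's lemma, applied in $b$ and then in $x$, shows that $\delta_d=1-\E r(b)\to0$. Let $B_d$ be the set of unit vectors $\beta$ with $1-r(\beta)\le\sqrt{\delta_d}$. By Markov's inequality, $\upsilon(B_d)\ge1-\sqrt{\delta_d}$ and
\[
\sup_{\beta\in B_d}\P\bigl(\Delta(\beta'Z|\beta)>\varepsilon\bigr)\le\frac{\sqrt{\delta_d}}{1-e^{-\varepsilon}} .
\]
This proves \eqref{uniform}.
\end{proof}

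\appendix
\section{Appendix: Proofs of the propositions}

We assume that $d\ge12$, and that $d$ is so large that the expectation in \eqref{moment} is finite. In particular, $\E\|Z\|^4<\infty$.

\subsection{Proof of Proposition~\ref{hermite}}

Fix $x$ and $m$, and define a signed measure on $\R$ by
\[
\nu(dy)=\delta_x(dy)-\phi(x)q_m(y)\,dy,
\]
where $\delta_x$ is the unit mass at $x$. The difference to be estimated is $\int M_m(y|b)\,\nu(dy)$. By orthogonality of the Hermite polynomials, $\int Pq_m\phi\,dy=P(x)$ for every polynomial $P$ of degree at most $m$. Hence
\begin{equation}\label{kill}
\int y^j\phi(y)\,\nu(dy)=0,\qquad 0\le j\le m.
\end{equation}

We need the joint density of two projections of $b$. If $Q$ is a $d\times2$ matrix with orthonormal columns, then $\sqrt d\,Q'b$ has the well-known density $\kappa(\|y\|^2)/(2\pi)$ on $\R^2$, where
\begin{equation}\label{kappa}
\kappa(u)=(1-2/d)(1-u/d)_+^{d/2-2}\le e^{-u/3},\qquad u\ge0.
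\end{equation}
Let $z_1,z_2$ be linearly independent and put $S=S(z_1,z_2)=(z_i'z_j/d)_{i,j=1}^2$. The matrix with columns $z_1,z_2$ has the form $\sqrt d\,QS^{1/2}$. Therefore $(b'z_1,b'z_2)$ has the density
\[
p_S(y)=\frac{\kappa(y'S^{-1}y)}{2\pi\sqrt{\det S}},\qquad y=(y_1,y_2)'.
\]

\begin{lemma}\label{planes}
For every $y\in\R^2$ and every Borel function $F\ge0$ on $\R^d\times\R^d$,
\[
\E\int_{b'z_1=y_1}\int_{b'z_2=y_2}F(z_1,z_2)\,dz_2\,dz_1
=\iint F(z_1,z_2)\,p_{S(z_1,z_2)}(y)\,dz_2\,dz_1 .
\]
\end{lemma}

\begin{proof}
For fixed $y$, each side is the integral of $F$ against a Borel measure. Both measures are concentrated on the open set of linearly independent pairs, because a line is a null set in a hyperplane and in $\R^d$. Both are finite on compact subsets of this open set. We may therefore assume that $F$ is continuous with compact support in it. Then both sides are continuous in $y$ by dominated convergence. By Fubini's theorem, they have the same integral over any Borel set $T\subseteq\R^2$, namely $\iint F(z_1,z_2)\,\P((b'z_1,b'z_2)\in T)\,dz_2\,dz_1$. So they agree at every $y$.
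\end{proof}

The next lemma contains the cancellation on which the proof rests.

\begin{lemma}\label{kernel}
Let $S$ be a positive definite $2\times2$ matrix and let $\eta=\|S-I_2\|+d^{-1/2}$. Then
\[
\Bigl|\iint p_S(y)\,\nu(dy_1)\,\nu(dy_2)\Bigr|\le\frac{C\eta^{m+1}}{\sqrt{\det S}},
\]
where $C$ depends only on $x$.
\end{lemma}

\begin{proof}
All implied constants in this proof depend at most on $x$.

If $\eta>1/2$, then $\|S\|\le3\eta$, and \eqref{kappa} gives $p_S(y)\le(\det S)^{-1/2}e^{-\|y\|^2/(9\eta)}$. Since $q_m$ has degree at most $m$, we have $\int e^{-t^2/(9\eta)}|\nu|(dt)=O(\eta^{(m+1)/2})$, and the claim follows.

Now let $\eta\le1/2$, so that the eigenvalues of $S$ lie in $[1/2,3/2]$. It suffices to show that
\begin{equation}\label{taylor}
p_S(y)=\phi(y_1)\phi(y_2)P(y)+O\bigl(\eta^{m+1}e^{-\|y\|^2/6}\bigr)
\end{equation}
for some polynomial $P$ of total degree at most $2m$, which may depend on $S$ and $d$. Indeed, each term of $P$ has degree at most $m$ in $y_1$ or in $y_2$, so it contributes zero by \eqref{kill}. The remainder contributes $O(\eta^{m+1})$.

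To prove \eqref{taylor}, put $\ell(u)=-2+2u-u^2/4$. We first check that
\begin{equation}\label{sphere}
\kappa(u)=e^{-u/2}\bigl(1+\ell(u)/d\bigr)+O(d^{-2}e^{-u/4}),\qquad u\ge0.
\end{equation}
For $u\le\sqrt d$, expanding the logarithm gives $\log\kappa(u)=-u/2+\ell(u)/d+O((1+u^3)/d^2)$. The last two terms are bounded, so exponentiation gives \eqref{sphere} with the error $O(d^{-2}(1+u^4)e^{-u/2})$. For $u>\sqrt d$, both $\kappa(u)$ and the main term are $O(e^{-u/3})$, and $e^{-u/3}\le e^{-\sqrt d/12}e^{-u/4}$.

Next, consider
\[
\rho(S,\tau;y)=\frac{e^{-u/2}\bigl(1+\tau^2\ell(u)\bigr)}{2\pi\sqrt{\det S}},\qquad u=y'S^{-1}y,
\]
as a function of a symmetric matrix $S$ and a real number $\tau$ in the compact convex set given by $\|S-I_2\|+|\tau|\le1/2$. On this set $u\ge2\|y\|^2/3$. Hence \eqref{sphere} gives
\[
p_S(y)=\rho(S,d^{-1/2};y)+O\bigl(\eta^4e^{-\|y\|^2/6}\bigr).
\]
Each partial derivative of $\rho$ in $(S,\tau)$ of order $j\le3$ is $e^{-u/2}$ times a polynomial in $y$ whose coefficients are continuous in $(S,\tau)$. It is therefore $O(e^{-\|y\|^2/6})$ on the whole set. At $(I_2,0)$, that polynomial has degree at most $2j$. This is because a differentiation in $S$ raises the degree by at most two, while the term $\tau^2\ell(u)$, of degree four in $y$, contributes at $\tau=0$ only after two differentiations in $\tau$. Taylor's formula of order $m$ at $(I_2,0)$ now gives \eqref{taylor}.
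\end{proof}

Condition (t2) is used only in the following estimate.

\begin{lemma}\label{det}
Under {\rm(t2)}, we have $\E[(\det S_2)^{-3}]=O(1)$.
\end{lemma}

\begin{proof}
Let $n=d-k+1$, so that $n\ge d/2$ and $n\ge8$. Given a unit vector $\beta$, choose an orthogonal matrix $R$ with first row $\beta'$, and let $U$ consist of the last $n$ coordinates of $RZ$. Then $W_\beta=\|Z-\beta\beta'Z\|^2/d$ is at least $\|U\|^2/d$. The density of $U$ is at most $2^{d/2}B^n\le(2B)^n$, and a ball of radius $\sqrt{td}$ in $\R^n$ has volume at most $(2\pi e\,td/n)^{n/2}$. With $c=16\pi eB^2$, it follows that
\[
\P(W_\beta\le t)\le\min\{1,(ct)^{n/2}\}\le\min\{1,(ct)^4\}.
\]
Hence $\E W_\beta^{-3}=3\int_0^\infty t^{-4}\,\P(W_\beta\le t)\,dt\le3c^4+1$ for every $\beta$. The same bound holds for $\|Z\|^2/d$, which is at least $W_\beta$. Finally,
\[
\det S_2=\frac{\|Z_1\|^2}{d}\cdot\frac{\|Z_2-\beta\beta'Z_2\|^2}{d}
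\qquad\text{with }\beta=Z_1/\|Z_1\|.
\]
Conditioning on $Z_1$ gives $\E[(\det S_2)^{-3}]\le(3c^4+1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hermite}]
We first check absolute convergence. Let $\bar M(y)=\int_{b'z=y}\|z\|^mf(z)\,dz$. By Lemmas~\ref{planes} and~\ref{det} and the Cauchy--Schwarz inequality,
\[
\E[\bar M(x)^2]\le\E\bigl[\|Z_1\|^m\|Z_2\|^m(\det S_2)^{-1/2}\bigr]<\infty .
\]
Also, $\int\bar M|q_m|\,dy=\E_Z[\|Z\|^m|q_m(b'Z)|]$ is a bounded function of $b$. So $\int\bar M\,d|\nu|$ is square integrable, and we may apply Fubini's theorem and Lemma~\ref{planes} to signed integrands below.

The entrywise inner product of $z_1^{\otimes m}$ and $z_2^{\otimes m}$ is $(z_1'z_2)^m$. Expanding the square and taking $F=(z_1'z_2)^mf(z_1)f(z_2)$ in Lemma~\ref{planes}, we get
\[
\E\Bigl\|\int M_m(y|b)\,\nu(dy)\Bigr\|_F^2
=\E\Bigl[(Z_1'Z_2)^m\iint p_{S_2}(y)\,\nu(dy_1)\,\nu(dy_2)\Bigr].
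\]
Let $\eta=\|S_2-I_2\|+d^{-1/2}$, so that $|Z_1'Z_2|\le d\eta$. By Lemma~\ref{kernel} and H\"older's inequality, the right-hand side is at most
\[
Cd^m\,\E\Bigl[\frac{\eta^{2m+1}}{\sqrt{\det S_2}}\Bigr]
\le Cd^m\bigl(\E\eta^{2m+2}\bigr)^{\frac{2m+1}{2m+2}}
\bigl(\E[(\det S_2)^{-(m+1)}]\bigr)^{\frac1{2m+2}}.
\]
The last factor is bounded by Lemma~\ref{det}. Since $\|S_2-I_2\|\le\|D\|$ and $2m+2\le2k+1$, the middle factor is $O(d^{-m-1/2})$ by \eqref{moment}. The product is $O(d^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition~\ref{matrices}}\label{proofmatrices}

Write $b=V/\|V\|$, where $V\sim N(0,I_d/d)$ is independent of $Z$ and its copies. Then $\|V\|$ is independent of $b$ and tends to one in probability, and
\[
A_1(V)=\|V\|A_1(b),\qquad A_2(V)=\|V\|^2A_2(b)+(\|V\|^2-1)I_d .
\]
So it suffices to show that $\|A_1(V)\|\pto0$ and $\|A_2(V)-2bb'\|\pto0$.

Let $G=D_{12}D_{23}D_{34}D_{14}$. Since $\trace(Z_1Z_1'\cdots Z_4Z_4')=d^4G$, we have
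\begin{equation}\label{trace}
\E\trace A_j(V)^4=d^4\,\E[GP_j],\qquad
P_j=\E\Bigl[\prod_{i=1}^4\He_j(V'Z_i)\Bigm|Z_1,\dots,Z_4\Bigr].
\end{equation}
These expectations converge absolutely because $\E\|Z\|^4<\infty$. Given the $Z_i$, the vector $(V'Z_i)_{i=1}^4$ is $N(0,S_4)$-distributed. For $t\in\R^4$, the conditional mean of $\prod_i\exp(t_iV'Z_i-t_i^2/2)$ is therefore $\exp(t'Dt/2)$. Using $e^{sy-s^2/2}=\sum_j\He_j(y)s^j/j!$ and comparing the coefficients of $t_1t_2t_3t_4$ and of $(t_1t_2t_3t_4)^2$, we obtain
\[
P_1=D_{12}D_{34}+D_{13}D_{24}+D_{14}D_{23},\qquad
P_2=16G+\sum_{H\ne G}c_HH .
\]
Here the sum is over monomials of degree four, and the constants $c_H$ do not depend on $d$.

Condition (t1)(b) applies to each term of $P_1$. Hence $\E\trace A_1(V)^4\to0$. As $A_1(V)$ is symmetric, this proves the first claim.

For the second claim, write $A=A_2(V)$. A monomial $H\ne G$ of degree four omits one of the four factors of $G$, and that factor occurs exactly once in $GH$. Thus (t1)(a) gives $d^4\E[GH]\to0$, and it also gives $d^4\E[G^2]\to1$. By \eqref{trace}, $\E\trace A^4\to16$. Moreover, $\E\|V\|^2=1$ and $\E\|Z\|^4/d^2=1+\E D_{11}^2\to1$, so
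\[
\E[b'Ab]=\E[(b'Z)^4]-1=\frac{3\,\E\|Z\|^4}{d(d+2)}-1\to2 .
\]
Put $N=A^2-4bb'$ and $w=Ab-2b$. Expanding the squares gives
\[
\|N\|_F^2+8\|w\|^2=\trace A^4-32\,b'Ab+48,
\]
and the mean of this tends to $16-64+48=0$. Since $(A-2bb')^2=N-2wb'-2bw'$, we conclude that
\[
\|A-2bb'\|^2\le\|N\|_F+4\|w\|\pto0 .
\]
This proves Proposition~\ref{matrices} and completes the proof of Theorem~\ref{thm}.\qed

\subsection{Condition (t1)(b) is redundant}\label{redundant}

This complement is not needed for Theorem~\ref{thm}. It uses the matrix Khintchine inequality of Lust-Piquard, in the form given by Tropp \cite{T}, Section~2.3: if $X$ is a linear combination of fixed symmetric matrices with independent standard normal coefficients, then
\[
\E\trace X^{2p}\le(2p-1)^p\trace\bigl[(\E X^2)^p\bigr]\qquad\text{for every integer $p\ge1$.}
\]

\begin{proposition}
Theorem~\ref{thm}{\rm(ii)} holds under {\rm(t1)(a)} and {\rm(t2)} with $k=4$.
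\end{proposition}

\begin{proof}
Condition (t1)(b) was used only to show that $\|A_1(V)\|\pto0$. Let $K$ be the self-adjoint Hilbert--Schmidt operator on $L^2(f(z)\,dz)$ with kernel $K(z_1,z_2)=(z_1'z_2)^2/d-1$. Multiplying out and using (t1)(a), we find that
\[
\trace K^4=\E\bigl[(dD_{12}^2-1)(dD_{23}^2-1)(dD_{34}^2-1)(dD_{14}^2-1)\bigr]\to(1-1)^4=0 .
\]
Because $\E Z=0$, the matrix $\Sigma=\E[A_1(V)^2]=\E[Z_1Z_2'(Z_1'Z_2)^2/d]$ equals $\E[Z_1Z_2'K(Z_1,Z_2)]$. Let $v_1,\dots,v_d$ be orthonormal eigenvectors of $\Sigma$. The functions $e_i(z)=v_i'z$ are orthonormal in $L^2(f(z)\,dz)$, and the eigenvalues of $\Sigma$ are $\langle e_i,Ke_i\rangle$. By Jensen's inequality,
\[
\trace\Sigma^4\le\sum_{i=1}^d\langle e_i,K^4e_i\rangle\le\trace K^4 .
\]
As $A_1(V)$ is linear in $V$, the matrix Khintchine inequality gives $\E\|A_1(V)\|^8\le7^4\trace K^4\to0$.
\end{proof}

\end{document}
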